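\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\vep}{\varepsilon}
\newcommand{\triv}{\mathbf{1}}
\DeclareMathOperator{\As}{As}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{cInd}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\diag}{diag}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Kirillov models and periods of reducible representations}
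\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $A$ be a cubic \'etale algebra over a $p$-adic field $F$. Loeffler, building on work of Harris--Scholl, showed that Prasad's multiplicity-one theorem and $\vep$-factor criterion for $\GL_2(F)$-invariant periods remain true for reducible representations of $\GL_2(A)$ of Whittaker type. We give a short proof of this extension, consisting of one computation in the Kirillov model and one on the projective line. It uses no zeta integrals, no classification of distinguished representations, and no explicit values of $\vep$-factors.
\end{abstract}

\maketitle

\section{Introduction}

 The prototype of the Gross--Prasad branching laws is the restriction problem from $\GL_2(A)$ to $\GL_2(F)$, where $A$ is a cubic \'etale algebra over a local field $F$. By work of Prasad \cite{prasad90, prasad92}, an irreducible generic representation of the larger group carries at most one invariant linear form up to scalars, and a root number decides whether it carries one.

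 The representations generated by modular units and Eisenstein series can be reducible, so arithmetic applications need the same statement for all representations \emph{of Whittaker type}. Harris and Scholl \cite{HS} treated almost all cases with $A = F^3$, and Loeffler \cite{loeffler} proved the general result. His proof considers five situations separately: the split algebra, three cases with a quadratic factor, and cubic fields. Besides the results of Prasad and Harris--Scholl, it draws on Rankin--Selberg and Asai zeta integrals, a multiplicity-one theorem for tempered representations \cite{AKT}, the classification of distinguished principal series \cite{matringe}, and the values of several $\vep$-factors involving the Steinberg representation.

 In this note we give a proof with two cases, in neither of which are the periods of the individual composition factors considered. If $A$ has a factor $F$ on which the representation is a principal series, we read off from the Kirillov model that the multiplicity is 1 (\S\ref{sect:kirillov}). This gives existence and uniqueness together, for split and non-split algebras and without any temperedness assumption. In every other reducible case, the periods come from a single open orbit on a projective line (\S\ref{sect:fields}). Neither answer changes when the representation is deformed to an irreducible one, and the theorem follows (\S\ref{sect:deform}).

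 As in \cite{loeffler}, the theorem for irreducible representations is our starting point, and we do not reprove it. It is the only branching law we quote; in particular, no result of \cite{HS} or \cite{loeffler} is used.

\section{Statements}

 We fix a nonarchimedean local field $F$ of characteristic 0, with uniformiser $\varpi$ and residue field of order $q$. All representations and characters of $p$-adic groups are smooth and complex, and $\Ext$ groups are taken in the smooth category. We write $\cS(X)$ for the locally constant, compactly supported functions on $X$, and $\ch(Y)$ for the characteristic function of $Y$.

 \subsection{Representations of Whittaker type}

  Let $B \supset P \supset N$ be the subgroups $\smat{*}{*}{0}{*}$, $\smat{*}{*}{0}{1}$, $\smat{1}{*}{0}{1}$ of $\GL_2$. The functors $\Ind$ and $\cInd$ are unnormalised. For a finite extension $L / F$ we set $\delta_L \smat{a}{b}{0}{d} = |a/d|_L$ and
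  \[ I_L(\alpha, \beta) = \Ind_{B(L)}^{\GL_2(L)}\bigl(\delta_L^{1/2} \cdot (\alpha \boxtimes \beta)\bigr), \qquad\text{so that}\qquad I_L(\alpha, \beta)^\vee = I_L(\alpha^{-1}, \beta^{-1}). \]
  The representations of $\GL_2(L)$ \emph{of Whittaker type} are the discrete series (supercuspidals and twists of the Steinberg representation $\St_L$), together with the principal series $I_L(\alpha, \beta)$ such that $\alpha/\beta \ne |\cdot|_L^{-1}$. For real $s \ge 0$, put
  \[ \Sigma_L(s) = I_L\bigl(|\cdot|_L^{1/2 + s}, |\cdot|_L^{-1/2 - s}\bigr) = \Ind_{B(L)}^{\GL_2(L)}\bigl(\delta_L^{1 + s}\bigr). \]
  This has trivial central character, and it is irreducible if $s > 0$. The representation $\Sigma_L(0)$ is a non-split extension with subrepresentation $\St_L$ and quotient $\triv$, and its twists are the only reducible representations of Whittaker type. Over a product of fields, a representation of Whittaker type means an external tensor product of such representations.

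 \subsection{Epsilon-factors}

  We attach to $I_L(\alpha, \beta)$ the parameter $\alpha \oplus \beta$, with zero monodromy, whether or not it is reducible; discrete series have their usual Langlands parameters. Let $A$ be a cubic \'etale $F$-algebra. A Whittaker-type representation $\Pi$ of $\GL_2(A)$ then has a parameter with values in $\GL_2(\CC)^3 \rtimes W_F$. The action of this group on $\CC^2 \otimes \CC^2 \otimes \CC^2$, with $W_F$ permuting the factors, gives a Weil--Deligne representation $\As(\Pi)$.

  We use Langlands' normalisation of $\vep$-factors, for a fixed additive character of $F$. The one property we need is that for each Weil--Deligne representation $V$ there is an integer $c(V)$ with
  \begin{equation}\label{eq:twist}
   \vep(V \otimes |\cdot|^s) = q^{-c(V) s}\, \vep(V) \qquad\text{for all $s$};
  \end{equation}
  see \cite[\S\S 3.4, 3.6, 4.1]{tate}.

 \subsection{Statement of the theorem}

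  Let $\omega_A$ be the quadratic character attached to the discriminant of $A$, and $D$ the quaternion division algebra over $F$. Put $H = \GL_2(F) \subset \GL_2(A)$ and $H' = D^\times \subset (D \otimes_F A)^\times$.

  The transfer $\Pi'$ of $\Pi$ to $(D \otimes_F A)^\times$ is defined one factor of $A$ at a time. A quadratic factor splits $D$, and there the representation is left unchanged. At a factor of odd degree, a discrete series is replaced by its Jacquet--Langlands transfer, and a principal series by 0. We write
  \[ m(\Pi) = \dim \Hom_H(\Pi, \triv), \qquad m'(\Pi) = \dim \Hom_{H'}(\Pi', \triv). \]

  \begin{mainthm}[Loeffler]
   For every Whittaker-type representation $\Pi$ of $\GL_2(A)$ on which the centre $F^\times$ of $H$ acts trivially,
   \[ \bigl(m(\Pi), m'(\Pi)\bigr) =
    \begin{cases}
     (1, 0) & \text{if $\vep(\As(\Pi))\, \omega_A(-1) = +1$},\\
     (0, 1) & \text{if $\vep(\As(\Pi))\, \omega_A(-1) = -1$},
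    \end{cases} \]
   and one of these two cases always occurs.
  \end{mainthm}

  We take the following as known.

  \begin{theorem}[Prasad, Prasad--Schulze-Pillot]\label{thm:prasad}
   The statement above holds when $\Pi$ is irreducible and generic.
  \end{theorem}

  This is proved in \cite{prasad90, prasad92}, apart from some supercuspidal cases which are completed in \cite{prasad07, PSP}.

 \subsection{Relation to earlier results}

  When $A$ is not a field, the reducible cases can also be extracted from a theorem of M\oe glin and Waldspurger on orthogonal groups \cite[\S 1.3]{MW}, as explained in \cite{loeffler}; that argument passes through $\mathrm{SO}(5)$. Chan \cite{chan} has proved an analogous result for standard modules of $\GL_{n+1} \times \GL_n$.

  The deformation in \S\ref{sect:deform} comes from a remark in \cite[\S 2.3]{loeffler}, which observes that the theorem is equivalent to the constancy of the multiplicities in such a family. The orbit decomposition in \S\ref{sect:fields} is Prasad's \cite{prasad92}, and appears in \cite{loeffler} for particular representations. Cai and Fan \cite{CF} combine it with $\Ext$-vanishing on the closed orbit just as we do, and their computations essentially contain Theorem \ref{thm:fields}(i).

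  The main saving is in \S\ref{sect:kirillov}. Restriction to the mirabolic subgroup $P$ is a familiar tool here \cite{prasad90, AKT}, and is used in \cite{loeffler} when the representation of the quadratic factor is tempered. The obstruction to extending Haar measure in Step 3 below is the one in Weil's account of Tate's thesis \cite{weil}, and in Waldspurger's treatment of split toric periods \cite{waldspurger}. What we add is that this obstruction reduces the problem to linear algebra in a Jacquet module, where the Whittaker-type hypothesis is exactly the condition needed to exclude multiplicity two.

\section{Principal series over the base field}\label{sect:kirillov}

 \subsection{Kirillov models}

  We recall some textbook facts, for which see \cite[\S\S 4.4, 4.5, 4.7]{bump}. For a representation $\pi$ of $\GL_2(L)$, let $J(\pi)$ be its space of $N(L)$-coinvariants, on which $a \in L^\times$ acts by $\diag(a, 1)$, with no normalising twist. This is zero if $\pi$ is supercuspidal, and is the character $\eta |\cdot|_L$ if $\pi = \eta \otimes \St_L$. For $\pi = I_L(\alpha, \beta)$ it is 2-dimensional, with constituents $\alpha |\cdot|_L^{1/2}$ and $\beta |\cdot|_L^{1/2}$. So for $\pi$ of Whittaker type, with central character $\omega_\pi$,
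  \begin{equation}\label{eq:det}
   \dim J(\pi) \le 2, \qquad\text{and}\qquad \det J(\pi) = \omega_\pi |\cdot|_L \quad\text{if $\dim J(\pi) = 2$}.
  \end{equation}

  Given a nontrivial additive character $\psi_L$, the Kirillov model realises such a $\pi$ as a space of locally constant functions on $L^\times$, with support bounded in $L$, in such a way that
  \begin{equation}\label{eq:kirillov}
   \bigl(\smat{a}{b}{0}{1} W\bigr)(x) = \psi_L(bx)\, W(ax).
  \end{equation}
  The kernel of $\pi \to J(\pi)$ is $\cS(L^\times)$, so $J(\pi)$ is a space of germs of functions at 0.

  These facts are usually stated for irreducible $\pi$, but they carry over to twists of $\Sigma_L(0)$. Indeed, the Whittaker functional $\lambda$ of $\St_L$ extends to $\Sigma_L(0)$, by exactness of the twisted Jacquet functor; put $W_v(x) = \lambda(\diag(x, 1) v)$. If $W_v = 0$, then for each $u \in N(L)$ the vector $uv - v \in \St_L$ has zero Kirillov function, so it vanishes. A smooth vector fixed by $N(L)$ is fixed by $\mathrm{SL}_2(L)$, so $v = 0$ because the extension is non-split. Finally, all the vectors $uv - v$ lie in $\cS(L^\times)$ by \eqref{eq:kirillov}, and those with $v \in \St_L$ already span it.

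  \begin{lemma}\label{lem:germs}
   Let $\pi$ be of Whittaker type, and $\chi$ a constituent of $J(\pi)$. Then the function $\chi \cdot \ch(\cO_L)$ belongs to $\pi$, and its image spans the $\chi$-eigenspace of $J(\pi)$.
  \end{lemma}

  \begin{proof}
   The eigenspace is nonzero, since $L^\times$ is abelian. By averaging, we can lift any element of it to a function $W$ transforming by $\chi$ under $\cO_L^\times$. For a uniformiser $\varpi_L$ we also have $W(\varpi_L x) = \chi(\varpi_L) W(x)$ for small $x$. Hence $W$ agrees with a multiple of $\chi \cdot \ch(\cO_L)$ modulo $\cS(L^\times)$.
  \end{proof}

  We shall also use the fact that, for a finite-dimensional representation $M$ of $F^\times$,
  \begin{equation}\label{eq:ext}
   \Ext^i_{F^\times}(M, \chi) = 0 \quad\text{for all $i \ge 0$, if the character $\chi$ is not a constituent of $M$.}
  \end{equation}
  (One reduces to the case where $M$ is a character $\mu$; then each $a \in F^\times$ acts on the $\Ext$ group both as $\mu(a)$ and as $\chi(a)$.)

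 \subsection{Multiplicity one}

  \begin{theorem}\label{thm:ps}
   Let $K$ be a quadratic \'etale $F$-algebra, split or not. Let $\pi$ be a Whittaker-type representation of $\GL_2(K)$, and $\sigma$ a Whittaker-type principal series of $\GL_2(F)$, with $\omega_\pi|_{F^\times} \cdot \omega_\sigma = 1$. Then $m(\pi \boxtimes \sigma) = 1$.
  \end{theorem}

  \begin{proof}
   \emph{Step 1: Frobenius reciprocity.} Every character of $F^\times$ extends to $K^\times$, so we can move a twist from $\sigma$ to $\pi$, and assume that $\sigma = I_F(|\cdot|^{1/2}, \omega^{-1} |\cdot|^{-1/2})$, where $\omega = \omega_\pi|_{F^\times}$. The hypothesis that $\sigma$ is of Whittaker type then reads
   \begin{equation}\label{eq:omega}
    \omega\, |\cdot|^2 \ne 1.
   \end{equation}
   Now $\sigma^\vee$ is the unnormalised induction of the character $\smat{a}{b}{0}{d} \mapsto \omega(d)$ of $B(F) = F^\times \cdot P(F)$. Writing $V$ for the $N(F)$-coinvariants of $\pi$, we obtain
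   \[ \Hom_H(\pi \otimes \sigma, \triv) = \Hom_H(\pi, \sigma^\vee) = \Hom_{P(F)}(\pi, \triv) = \Hom_{F^\times}(V, \triv). \]

   \emph{Step 2: the structure of $V$.} Choose a nontrivial character $\psi_K$ of the additive group $K / F$, and use it to realise $\pi$ as a space of functions on $K^\times$ satisfying \eqref{eq:kirillov}. Let $J$ be the $N(K)$-coinvariants of $\pi$. (If $K = F \times F$ and $\pi = \pi_1 \boxtimes \pi_2$, we take the tensor product of the two Kirillov models, and $J = J(\pi_1) \otimes J(\pi_2)$.) As $\psi_K$ is trivial on $F$, the restriction map $r(W) = W|_{F^\times}$ factors through $V$.

   Let $\pi^0$ be the kernel of $\pi \to J$. It contains $\cS(K^\times)$, and it is spanned by the functions $(\psi_K(bx) - 1) W(x)$ with $b \in K$ and $W \in \pi$, all of which vanish near $0 \in K$. Hence $r(\pi^0) = \cS(F^\times)$.

   Suppose that $W \in \pi^0$ and $r(W) = 0$. Then $W$ vanishes near every point of $F$, so its support lies in a compact subset $C$ of $K \smallsetminus F$. For each $x \in C$ the character $b \mapsto \psi_K(bx)$ of $F$ is nontrivial, since $K = F + Fx$. By compactness, there is a single open compact subgroup of $F \cong N(F)$ on which all of these characters are nontrivial. Averaging over this subgroup kills $W$, so $W$ maps to zero in $V$.

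   Thus $r$ identifies the image of $\pi^0$ in $V$ with $\cS(F^\times)$, and we have an exact sequence of $F^\times$-representations
   \[ 0 \to \cS(F^\times) \to V \to J \to 0. \]
   The invariant functionals on the first term are the multiples of the Haar integral.

   \emph{Step 3: extending the Haar integral.} If no constituent of $J$ is trivial on $F^\times$, then \eqref{eq:ext} gives $\Hom_{F^\times}(V, \triv) = \Hom_{F^\times}(\cS(F^\times), \triv) = \CC$, and we are done.

   Otherwise, let $\chi \colon K^\times \to \CC^\times$ be a constituent which is trivial on $F^\times$. By Lemma \ref{lem:germs}, applied to each factor of $K$, the function $W = \chi \cdot \ch(\cO_K)$ lies in $\pi$, and its image in $J$ is fixed by $F^\times$. Therefore
   \[ W_0 = W - \diag(\varpi^{-1}, 1)\, W \quad\text{lies in $\pi^0$}, \qquad\text{and}\qquad r(W_0) = \ch(\cO_F^\times). \]
   Every invariant functional on $V$ kills $W_0$, whereas the Haar integral of $r(W_0)$ is nonzero. So every invariant functional on $V$ vanishes on $\cS(F^\times)$, and
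   \[ \Hom_{F^\times}(V, \triv) = \Hom_{F^\times}(J, \triv). \]
   This space is nonzero, because each constituent of a finite-dimensional representation of an abelian group is also a quotient. It remains to see that its dimension is at most 1.

   \emph{Step 4: linear algebra.} If $K$ is a field, two independent invariant functionals would force $J$ to be 2-dimensional with trivial $F^\times$-action. By \eqref{eq:det} its determinant on $F^\times$ is $\omega |\cdot|^2$, contradicting \eqref{eq:omega}.

   If $K$ is split, we are counting invariant bilinear forms on $J(\pi_1) \times J(\pi_2)$. A form of rank 2 would make these two spaces 2-dimensional and dual to each other, so that $1 = \det J(\pi_1) \cdot \det J(\pi_2) = \omega |\cdot|^2$, again contradicting \eqref{eq:omega}. So if there were two independent forms, they and their sum would all have rank 1, and they would therefore share a factor. By symmetry we may write them as $\lambda \otimes \mu$ and $\lambda \otimes \mu'$. Invariance implies that $\lambda$ is an eigenvector of $F^\times$, and that $\mu$ and $\mu'$ are independent eigenvectors for the inverse character. Thus $J(\pi_2)$ is 2-dimensional and $F^\times$ acts on it by scalars, contrary to Lemma \ref{lem:germs}.
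  \end{proof}

  \begin{remark}
   Condition \eqref{eq:omega} cannot be dropped. If $K$ is a field and $\alpha \ne \beta$ are characters of $K^\times / F^\times$, then $\pi = I_K(\alpha |\cdot|_K^{-1/2}, \beta |\cdot|_K^{-1/2})$ has $J(\pi) = \alpha \oplus \beta$, and hence carries two independent $P(F)$-invariant functionals.
  \end{remark}

\section{Quadratic and cubic fields}\label{sect:fields}

 \begin{theorem}\label{thm:fields}
  Let $E / F$ be a field extension of degree $n = 2$ or $3$.
  \begin{enumerate}
   \item[(i)] If $\tau$ is a discrete series or a character of $\PGL_2(F)$, then $\dim \Hom_H(\Sigma_E(s) \otimes \tau, \triv)$ is independent of $s \ge 0$.
   \item[(ii)] If $n = 2$, the restriction of $\Sigma_E(s)$ to $H' \subset \GL_2(E)$ is independent of $s$, up to isomorphism.
  \end{enumerate}
 \end{theorem}

 \begin{proof}
  We view $\Sigma_E(s)$ as the sections of a line bundle on $\PP^1(E)$. The stabiliser of a point acts on the fibre by a conjugate of $\delta_E^{1 + s}$, which is positive and trivial on scalars. Hence any subgroup of the stabiliser which is compact modulo scalars acts trivially on the fibre.

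  For (ii), note that $E^2$ is a 1-dimensional vector space over $D$, so $H'$ acts transitively on $\PP^1(E)$. As $H' / F^\times$ is compact, it follows that $\Sigma_E(s)|_{H'} \cong \cS(\PP^1(E))$ for every $s$.

  For (i), the group $H$ has two orbits, namely $\PP^1(F)$ and its open complement. Indeed, if $z, w \in E \smallsetminus F$, then an $F$-linear relation among $1, z, w, zw$ expresses $w$ as $(az + b)/(cz + d)$, and $ad \ne bc$ since $w \notin F$. The stabiliser $S$ of $z$ is a copy of $E^\times$ if $n = 2$, and is $F^\times$ if $n = 3$; in both cases $S / F^\times$ is compact. Since $\delta_E$ restricts to $\delta_F^n$, we obtain an exact sequence of $\PGL_2(F)$-representations
  \[ 0 \to \cInd_S^H(\triv) \to \Sigma_E(s) \to Q \to 0, \qquad Q = \Ind_{B(F)}^H\bigl(\delta_F^{\,t}\bigr), \quad t = n(1 + s) \ge 2. \]
  We have $Q^\vee = \Ind_{B(F)}^H(\delta_F^{1 - t})$. Duality and Frobenius reciprocity, which hold for $\Ext$ groups as they do for $\Hom$ (see \cite[\S 2]{prasad18}), give
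  \[ \Ext^i_{\PGL_2(F)}(Q \otimes \tau, \triv) = \Ext^i_{\PGL_2(F)}(\tau, Q^\vee) = \Ext^i_{F^\times}\bigl(J(\tau), |\cdot|^{1 - t}\bigr). \]
  Here $J(\tau)$ is $0$, $\eta |\cdot|$ or $\eta$, for a character $\eta$ with $\eta^2 = 1$. As $1 - t < 0$, these groups all vanish by \eqref{eq:ext}. Consequently
  \[ \Hom_H(\Sigma_E(s) \otimes \tau, \triv) = \Hom_H\bigl(\cInd_S^H(\triv) \otimes \tau, \triv\bigr) = \Hom_S(\tau, \triv), \]
  which does not involve $s$.
 \end{proof}

\section{Deformation to the irreducible case}\label{sect:deform}

 We now prove the Main Theorem. By Theorem \ref{thm:prasad} we may suppose that $\Pi$ is reducible. For $s \ge 0$, let $\Pi(s)$ be obtained by replacing each reducible factor $\eta \otimes \Sigma_L(0)$ of $\Pi$ with $\eta \otimes \Sigma_L(s)$. This leaves the central character unchanged, and $\Pi(s)$ is irreducible and generic for $s > 0$. So Theorem \ref{thm:prasad} applies to $\Pi(s)$ for $s > 0$, and it suffices to show that the $\vep$-factor and the two multiplicities of $\Pi(s)$ are constant on $s \ge 0$.

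 \subsection{The $\vep$-factor}

  Let $\mu$ be the cocharacter of $\GL_2(\CC)^3$ which is $z \mapsto \diag(z, z^{-1})$ in the coordinates belonging to reducible factors of $\Pi$, and trivial in the others. We can take the parameter of $\Pi$ to be diagonal in the former coordinates. It then commutes with $\mu$, and multiplying it by $w \mapsto \mu(|w|^s)$ gives the parameter of $\Pi(s)$. If $V_j$ denotes the weight $j$ subspace of $\As(\Pi)$ for $\mu$, we therefore have
  \[ \As(\Pi(s)) = \bigoplus_j V_j \otimes |\cdot|^{js}. \]
  By \eqref{eq:twist}, $\vep(\As(\Pi(s))) = q^{-cs}\, \vep(\As(\Pi))$ for some integer $c$. The left side is $\pm 1$ for every $s > 0$, so $c = 0$.

 \subsection{The multiplicities}

  Suppose first that $A$ has a factor $F$ at which $\Pi$ is a principal series, reducible or not. The same is then true of every $\Pi(s)$. So $m(\Pi(s)) = 1$ by Theorem \ref{thm:ps}, and $m'(\Pi(s)) = 0$ because $\Pi(s)' = 0$.

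  Otherwise, the reducible factor of $\Pi$ belongs to a field $E$ of degree 2 or 3. Thus either $A = E \times F$ and $\Pi(s) = (\eta \otimes \Sigma_E(s)) \boxtimes \sigma$ with $\sigma$ a discrete series, or $A = E$ and $\Pi(s) = \eta \otimes \Sigma_E(s)$. The restriction of $\Pi(s)$ to $H$ is $\Sigma_E(s) \otimes \tau$, where $\tau$ is $\eta|_{F^\times} \otimes \sigma$ or $\eta|_{F^\times} \circ \det$ respectively, and $\tau$ has trivial central character by our hypothesis on $\Pi$. So $m(\Pi(s))$ is constant by Theorem \ref{thm:fields}(i). In the quadratic case $m'(\Pi(s))$ is constant by Theorem \ref{thm:fields}(ii), and in the cubic case $\Pi(s)' = 0$ for all $s$. The Main Theorem follows. \qed

\begin{thebibliography}{AKT04}

 \bibitem[AKT04]{AKT}
 U.~K. Anandavardhanan, A.~C. Kable and R.~Tandon, \emph{Distinguished representations and poles of twisted tensor $L$-functions}, Proc. Amer. Math. Soc. \textbf{132} (2004), 2875--2883.

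 \bibitem[Bum97]{bump}
 D.~Bump, \emph{Automorphic forms and representations}, Cambridge Stud. Adv. Math., vol.~55, Cambridge Univ. Press, 1997.

 \bibitem[CF23]{CF}
 L.~Cai and Y.~Fan, \emph{Higher Ext-groups in the triple product case}, arXiv:2303.05766.

 \bibitem[Cha21]{chan}
 K.~Y. Chan, \emph{Ext-multiplicity theorem for standard representations of $(\GL_{n+1}, \GL_n)$}, arXiv:2104.11528.

 \bibitem[HS01]{HS}
 M.~Harris and A.~J. Scholl, \emph{A note on trilinear forms for reducible representations and Beilinson's conjectures}, J. Eur. Math. Soc. \textbf{3} (2001), 93--104.

 \bibitem[Loe21]{loeffler}
 D.~Loeffler, \emph{Gross--Prasad periods for reducible representations}, Forum Math. (2021), doi:10.1515/forum-2021-0089; arXiv:2103.14683.

 \bibitem[Mat11]{matringe}
 N.~Matringe, \emph{Distinguished generic representations of $\GL(n)$ over $p$-adic fields}, Int. Math. Res. Not. (2011), no.~1, 74--95.

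 \bibitem[MW12]{MW}
 C.~M\oe glin and J.-L. Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral}, Ast\'erisque \textbf{347} (2012), 167--216.

 \bibitem[Pra90]{prasad90}
 D.~Prasad, \emph{Trilinear forms for representations of $\GL(2)$ and local $\epsilon$-factors}, Compositio Math. \textbf{75} (1990), 1--46.

 \bibitem[Pra92]{prasad92}
 D.~Prasad, \emph{Invariant forms for representations of $\GL_2$ over a local field}, Amer. J. Math. \textbf{114} (1992), 1317--1363.

 \bibitem[Pra07]{prasad07}
 D.~Prasad, \emph{Relating invariant linear form and local epsilon factors via global methods} (with an appendix by H.~Saito), Duke Math. J. \textbf{138} (2007), 233--261.

 \bibitem[Pra18]{prasad18}
 D.~Prasad, \emph{Ext-analogues of branching laws}, Proceedings of the ICM (Rio de Janeiro, 2018), vol.~II, World Scientific, 2018.

 \bibitem[PSP08]{PSP}
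 D.~Prasad and R.~Schulze-Pillot, \emph{Generalised form of a conjecture of Jacquet and a local consequence}, J. Reine Angew. Math. \textbf{616} (2008), 219--236.

 \bibitem[Tat79]{tate}
 J.~Tate, \emph{Number theoretic background}, Automorphic forms, representations and $L$-functions, Part 2, Proc. Sympos. Pure Math., vol.~33, Amer. Math. Soc., 1979, 3--26.

 \bibitem[Wal85]{waldspurger}
 J.-L. Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. \textbf{54} (1985), 173--242.

 \bibitem[Wei66]{weil}
 A.~Weil, \emph{Fonction z\^eta et distributions}, S\'eminaire Bourbaki, exp.~312 (1966).

\end{thebibliography}

\end{document}
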